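\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Span}{span}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rankone}[2]{#1\otimes\overline{#2}}
\newcommand{\bpp}{B_P\rtimes_{\tau,E}P}
\newcommand{\CC}{\mathbb C}
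\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Eth}{\mathsf E}
\newcommand{\tM}{\widetilde M}
\begin{document}

\title[Untwisting product systems]{Untwisting Crossed Products\\ by Discrete Product Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fowler and Raeburn used a product system $E$ over a quasi-lattice ordered
semigroup $P$ to twist the Toeplitz algebra of $P$. We ask how much of $E$ the
twisted algebra remembers when the fibres are finite-dimensional. Under
finiteness and Baum--Connes hypotheses, its ideal-related $K$-theory depends
only on the dimensions of the fibres, once an explicit integer has been
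inverted. An example shows that this integer cannot be dropped. For
right-angled Artin semigroups it equals $1$, and we classify up to isomorphism
all the twisted crossed products $\bpp$ which have finitely many ideals. In
particular, every aperiodic product system over $\NN^k$ gives a tensor product
of Toeplitz-Cuntz algebras.
\end{abstract}
\maketitle

When a $C^*$-algebra has been twisted by a cocycle, one wants to know whether
the twist has changed it. For scalar cocycles on groups a good deal is known.
The rotation algebras show that the isomorphism class can change, whereas under
a Baum--Connes hypothesis the $K$-theory is unaffected by homotopies of the
cocycle \cite{pr,elpw}.

Fowler and Raeburn \cite{fr} regarded a product system $E$ over a semigroup $P$
as a cocycle with unitary values. For quasi-lattice ordered $P$ they built a
twisted crossed product $\bpp$ and characterised its faithful representations.
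This does not identify the algebra, and there are many cocycles to consider.
Over $\NN^2$ every unitary $\CC^m\otimes\CC^n\to\CC^n\otimes\CC^m$ gives one, and
over $\NN^k$ they include all the $k$-graphs with one vertex.

Most earlier work concerns the $K$-theory of the Cuntz quotient over $\NN^k$.
Evans showed that for $2$-graphs it does not depend on the factorisation rules
\cite{evans}, and Barlak, Omland and Stammeier conjectured a similar
independence in higher rank \cite{bos}. Fletcher, Gillaspy and Sims proved that
it is invariant under homotopies of product systems \cite{fgs}, but for $k\ge3$
the cocycle has to satisfy cubic equations and there is no general way to
construct such homotopies. About the Toeplitz algebras less is known. Eilers, Li
and Ruiz classified the untwisted ones over right-angled Artin semigroups
\cite{elr}. The question whether a scalar twist changes
$\Tt\Oo_m\otimes\Tt\Oo_n$ is left open in \cite{kopwy}.

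Here we compare two arbitrary product systems with the same finite dimension
function $d$. We associate to $(P,d)$ a positive integer $h$, the order of the
torsion in the even groups $\Tor^{\ZZ P}_{2j}(\ZZ_d,\ZZ_d)$. Our first theorem
applies when $P$ is finitely generated with finite intervals, and the enveloping
group is torsion-free and satisfies the Baum--Connes conjecture with
coefficients. It says that the two Toeplitz algebras have the same ideal-related
$K$-theory after $h$ is inverted (Theorem~\ref{thm:K}). When $h=1$ and the
algebras are within reach of Kirchberg's classification, they are isomorphic
(Theorem~\ref{thm:iso}).

For the right-angled Artin semigroups, which include the $\NN^k$ and their free
products, we obtain a complete invariant (Theorem~\ref{thm:main}). The algebra
$\bpp$ has finitely many ideals exactly when $E$ satisfies an aperiodicity
condition on the centre of $P$. In that case it is determined by one weighted
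Euler characteristic for each irreducible factor of $P$. For $P=\NN^k$ the
conclusion is that
\[
\bpp\cong\Tt\Oo_{n_1}\otimes\dots\otimes\Tt\Oo_{n_k},\qquad n_i=\dim E_{e_i},
\]
whatever the commutation relations in the aperiodic system $E$ may be. We do not
treat infinite-dimensional fibres, and for periodic systems we obtain only the
$K$-theoretic statement.

In \S\ref{sec:toeplitz} we realise the Toeplitz algebra as a corner in a crossed
product, in a way which is functorial for actions of $P$. In
\S\ref{sec:homology} we construct an isomorphism of product systems up to
coherent homotopy, which takes the place of a homotopy. The obstructions are
Chern numbers, and they are torsion for the same reason that the Chern classes
of a flat bundle are. In \S\ref{sec:K} we convert this coherent isomorphism into
homomorphisms of $C^*$-algebras, and in \S\ref{sec:iso} we apply classification
theory. The last section deals with right-angled Artin semigroups.

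\section{Toeplitz Algebras and their Dilations}\label{sec:toeplitz}

Throughout, $(G,P)$ is a countable quasi-lattice ordered group with
$P\ne\{e\}$. Thus $x\le y$ means $x^{-1}y\in P$, and two elements of $G$ with a
common upper bound have a least one $x\vee y$; otherwise we write
$x\vee y=\infty$. \emph{We always assume that $P$ is generated by a finite set
$\Sigma\subset P\setminus\{e\}$ and that every interval $[e,p]$ is finite.}

A \emph{product system} will mean a family $E$ of nonzero finite-dimensional
Hilbert spaces $E_p$, $p\in P$, with $E_e=\CC\Omega$ and an associative unitary
multiplication $E_p\otimes E_q\to E_{pq}$ for which $\Omega$ is an identity. Its
\emph{dimension function} is $d(p)=\dim E_p$. The left regular representation
acts on $S(E)=\bigoplus_pE_p$ by $l(u)v=uv$, and we write $\Tt(E)$ for the
$C^*$-algebra it generates. This is a quotient of $\bpp$, and the quotient map
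is an isomorphism when $E$ is amenable \cite[Corollary~5.8]{fr}.

We recall some facts from \cite[\S\S3--5]{fr}. We have
\begin{equation}\label{eq:wick}
l(E_p)^*l(E_q)\subset\Span l(E_{p^{-1}(p\vee q)})\,l(E_{q^{-1}(p\vee q)})^*,
\end{equation}
where the right side is $0$ if $p\vee q=\infty$. So the \emph{monomials}
$l(u)l(v)^*$ span a dense subspace of $\Tt(E)$. There is a faithful expectation
$\Phi$ which fixes the monomials with $u,v$ in the same fibre and kills the
others. The characteristic functions $1_p$ of the sets $pP$ span a commutative
$C^*$-algebra $B_P$. We identify it with a subalgebra of $\Tt(E)$ through
$1_p=\sum l(u)l(u)^*$, where $u$ runs through an orthonormal basis of $E_p$. An
ideal of $\Tt(E)$ is \emph{induced} if it is generated by a subset of $B_P$. For
example, $\omega:=\rankone\Omega\Omega$ equals $\prod_{s\in\Sigma}(1-1_s)$, so
the compact operators $\Kk$ form an induced ideal.

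A \emph{$P$-algebra} is a separable $C^*$-algebra $A$ with endomorphisms
$\alpha_p$ such that $\alpha_e=\id$ and $\alpha_{pq}=\alpha_q\circ\alpha_p$. The
basic example is $A_E:=\Kk(S(E))$, where $\alpha_p(T)$ is $T\otimes1$ on the
subspace $S(E)\otimes E_p$ of $S(E)$ and zero on its complement. For $x\in G$
and $a\in A$, define $j_x(a)\in\ell^\infty(G,A)$ by
\[
j_x(a)(z)=\begin{cases}\alpha_{x^{-1}z}(a)&\text{if $z\ge x$,}\\
0&\text{otherwise.}\end{cases}
\]
Since $j_x(A)j_y(A)\subset j_{x\vee y}(A)$, the closed span $\Dd(A)$ of these
functions is a $C^*$-algebra. The group $G$ acts on it by left translation, and
we put $\Cc(A):=\Dd(A)\rtimes_rG$.

Let $X$ be the spectrum of $\Dd(\CC)$, and extend the notation $1_x=j_x(1)$ to
all $x\in G$; then $B_P=1_eC_0(X)$. For open $U\subset X$ put
$\Dd_U(A):=C_0(U)\Dd(A)$, and for invariant $U$ put
$\Cc_U(A):=\Dd_U(A)\rtimes_rG$. These constructions are functorial in $A$. When
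we speak of algebras \emph{over $X$}, we use the topology consisting of the
invariant open sets.

\begin{lemma}\label{lem:blocks}
Suppose $\Lambda\subset G$ is finite and closed under those joins which exist.
Then restriction to $\Lambda$ is an isomorphism of
$\sum_{x\in\Lambda}j_x(A)$ onto $A^\Lambda$. For open $U\subset X$, the algebra
$\Dd_U(A)$ is the direct limit of subalgebras $A^{\Lambda(U)}$, where
$\Lambda(U)\subset\Lambda$ does not depend on $A$. Every ideal of $\Dd(A_E)$
equals $\Dd_U(A_E)$ for a unique open set $U$.
\end{lemma}

\begin{proof}
The map $(a_x)\mapsto\sum j_x(a_x)|_\Lambda$ is triangular with identity
diagonal, which gives the first assertion. For the second, let $\Lambda(U)$
index the minimal projections of $\CC^\Lambda$ which lie in $C_0(U)$, and recall
that an ideal in a direct limit is the limit of its intersections with the
terms.

Now let $Q$ be a minimal projection of $\CC^\Lambda$ and $b$ a nonzero element
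of the corresponding summand of $A_E^\Lambda$. The $\alpha_p$ are injective, so
$\norm{b(z)}=\norm b$ wherever $Q(z)=1$. Since $A_E$ is simple, $b$ generates
the ideal $Q\Dd(A_E)$; hence every ideal has the stated form. If
$Q\notin C_0(U)$, then $b$ has distance $\norm b$ from $A_E^{\Lambda'(U)}$ for
every $\Lambda'\supset\Lambda$, so the ideal determines $U$.
\end{proof}

\begin{prop}\label{prop:corner}
The algebra $\Tt(E)$ is isomorphic to the full corner of $\Cc(A_E)$ determined
by $j_e(\omega)$, by a map which sends $f\in B_P$ to $fj_e(\omega)$. The ideal
$\Cc_U(A_E)$ corresponds to the ideal $I_U(E)$ generated by $C_0(U)\cap B_P$.
Every ideal generated by a subset of $\Phi(\Tt(E))$ has this form.
\end{prop}

\begin{proof}
Let $\lambda_g$ be the canonical unitaries, and put
$\phi(u)=j_p(\rankone u\Omega)\lambda_p$ for $u\in E_p$. Then
$\phi(u)\phi(v)=\phi(uv)$, and $\phi(v)^*\phi(u)=\ip uvj_e(\omega)$ for $u,v$ in
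the same fibre. For $u\in E_p$ and $v\in E_q$ we have
\[
\phi(u)\phi(v)^*=j_p(\rankone uv)\lambda_{pq^{-1}}.
\]
Summing over a basis of $E_p$ gives $\sum\phi(u)\phi(u)^*=1_pj_e(\omega)$, so
$\phi$ is a covariant representation of $E$ in the corner.

A nonzero element $j_e(\omega)j_x(T)\lambda_gj_e(\omega)$ equals
$j_p(T')\lambda_g$, where $p=e\vee x\vee g$ and $T'$ maps $E_{g^{-1}p}$ to
$E_p$. Thus $\phi(E)$ generates the corner. The corner is full because
$j_x(\omega)=\lambda_xj_e(\omega)\lambda_x^*$ is full in $j_x(A_E)$. By
\cite[Proposition~5.4]{fr}, the representations of $\bpp$ given by $\phi$ and by
$l$ are both faithful on the fixed-point algebra of the dual coaction. Both
carry the expectation onto that algebra to a faithful expectation, so they have
the same kernel.

The ideal of $\Cc(A_E)$ generated by a subset of $\Dd(A_E)$ is the crossed
product of an invariant ideal, and so is some $\Cc_U(A_E)$. By the proof of
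Lemma~\ref{lem:blocks}, $\Dd_U(A_E)$ is generated by the elements
$Qj_x(\omega)$, where $Q\le1_x$ is a projection in $C_0(U)$. These are
translates of elements of $(C_0(U)\cap B_P)j_e(\omega)$.
\end{proof}

Thus $\Tt(E)$ is an algebra over $X$, and its lattice of induced ideals is the
same for all $E$.

\section{The Homology of a Dimension Function}\label{sec:homology}

Let $\ZZ_d$ be $\ZZ$ with $p\in P$ acting as multiplication by $d(p)$, and put
\[
H_m(P,d):=\Tor_m^{\ZZ P}(\ZZ_d,\ZZ_d).
\]
This is the homology of the normalised bar complex $C_*$. It has a basis of
symbols $[p_1|\dots|p_m]$ with $p_i\ne e$, and
\begin{multline}\label{eq:bar}
\partial[p_1|\dots|p_m]=d(p_1)[p_2|\dots|p_m]
+\sum_{i=1}^{m-1}(-1)^i[p_1|\dots|p_ip_{i+1}|\dots|p_m]\\
+(-1)^md(p_m)[p_1|\dots|p_{m-1}].
\end{multline}
The symbols correspond to the $G$-orbits of chains $\sigma=(x_0<\dots<x_m)$ in
$G$, through $p_i=x_{i-1}^{-1}x_i$. We write $\abs\sigma=x_0^{-1}x_m$.

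We first cut $C_*$ down to a finite complex, as is done for Garside groups in
\cite{cmw}. Call $q$ a \emph{factor} of $p$ if $p\in PqP$. Let $\Xi$ be the
finite set of all factors of joins of subsets of $\Sigma$, and call $\sigma$
\emph{short} if $\abs\sigma\in\Xi$. The short chains form a locally finite,
finite-dimensional simplicial complex $Y$, on which $G$ acts freely and
cocompactly. For $\Lambda\subset G$, let $Y_\Lambda$ be the subcomplex of short
chains in $\Lambda$.

\begin{lemma}\label{lem:short}
\textup{(1)} If $p\in P$ is not the join of a subset of $\Sigma$, the complex of
all chains in the open interval $(e,p)$ is contractible.

\textup{(2)} If $x<e$, then $Y_{[x,e]}$ and $Y_{(x,e]}$ are contractible.

\textup{(3)} The short chains span a subcomplex of $C_*$ with the same homology
as $C_*$.
\end{lemma}

\begin{proof}
(1) Put $f(y)=\bigvee\{s\in\Sigma:s\le y\}$. This is order-preserving, and
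$y\ge f(y)\le f(p)$ for $y\in(e,p)$. Both $f(y)$ and $f(p)$ lie in $(e,p)$.
Comparable order-preserving maps are homotopic, so the identity is homotopic to
a constant.

(2) The complex of all chains in either interval is a cone with vertex $e$. We
obtain it from the complex of short chains by taking the pairs $y<z$ with
$y^{-1}z\notin\Xi$ in order of increasing size of $[y,z]$, and adjoining the
chains with ends $y$ and $z$. Each step attaches the contractible complex of
chains in $[y,z]$ along the suspension of the complex of chains in $(y,z)$. By
(1), this does not change the homotopy type.

(3) Filter $C_*$ by the size of $[e,p_1\dotsm p_m]$. The first and last terms of
\eqref{eq:bar} lower the filtration. So the associated graded complex has one
summand for each $p\in P$, and for $p\ne e$ this is the augmented chain complex
of $(e,p)$ with degrees raised by $2$. The summands with $p\notin\Xi$ are
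acyclic by (1).
\end{proof}

The groups $H_m(P,d)$ are therefore finitely generated, and they vanish for
$m>\dim Y$.

\begin{definition}
Let $h_j$ be the order of the torsion subgroup of $H_{2j}(P,d)$. The
\emph{torsion number} of $d$ is $h(P,d):=\prod_{j\ge1}h_j$.
\end{definition}

\begin{examples}\label{ex:h}
(1) Suppose $P$ is a \emph{right-angled Artin semigroup}, so that its only
relations say that certain pairs of generators commute. Then $s\mapsto s-d(s)$
defines an automorphism of the ring $\ZZ P$. It converts $\ZZ_d$ into the module
on which every generator acts as zero. Thus $H_*(P,d)$ is the homology of the
graded complex in the last proof. The joins of generators are the products of
sets of distinct commuting generators. For such $p\ne e$ the interval $(e,p)$ is
the proper part of a Boolean lattice, and so is a sphere or is empty. Hence
$H_*(P,d)$ is free, and $h(P,d)=1$ for every $d$.

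(2) Suppose no interval $(e,p)$ has homology in positive degrees. The same
filtration shows that $C_*\otimes\ZZ/r$ has no homology above degree $2$ for any
prime $r$, so again $h(P,d)=1$. This applies to the positive braids on three
strings.
\end{examples}

For the rest of the section, $E$ and $F$ are product systems with the same
dimension function $d$. Put
\[
L=S(E)\otimes\ell^2\otimes S(F)=\bigoplus_{p\in P}L_p,\qquad
L_p=\bigoplus_{p'p''=p}E_{p'}\otimes\ell^2\otimes F_{p''}.
\]
Multiplication embeds $E_a\otimes L_p\otimes F_b$ isometrically in $L_{apb}$.
Let $\Gr_r(L_p)$ be the union over $n$ of the Grassmannians of rank $r$
projections on $\bigoplus E_{p'}\otimes\CC^n\otimes F_{p''}$; it is a model for
$BU(r)$. A \emph{Lipschitz} map into $\Gr_r(L_p)$ means a Lipschitz map into one
of these Grassmannians. We write $\Delta_\sigma$ for the closed simplex of $Y$
spanned by $\sigma$.

\begin{definition}
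A \emph{coherent family of multiplicity $N$} consists of Lipschitz maps
\[
\Pi_\sigma:\Delta_\sigma\to\Gr_{Nd(\abs\sigma)}(L_{\abs\sigma}),
\]
one for each short chain, such that $\Pi_{g\sigma}(gy)=\Pi_\sigma(y)$ for
$g\in G$, and
\begin{equation}\label{eq:face}
\Pi_\sigma|_{\Delta_\tau}
=1_{E_{x_0^{-1}y_0}}\otimes\Pi_\tau\otimes1_{F_{y_k^{-1}x_m}}
\end{equation}
whenever $\tau=(y_0<\dots<y_k)$ is a face of $\sigma=(x_0<\dots<x_m)$.
\end{definition}

On an edge this is a path from $E_p\otimes\CC^N$ to $\CC^N\otimes F_p$. On a
triangle it is a homotopy making these paths compatible with multiplication.

\begin{prop}\label{prop:coherent}
For every $N\ge\dim Y$ there is a coherent family of multiplicity $h(P,d)N$.
\end{prop}

\begin{proof}
On the vertices we use a fixed projection of rank $N$ on $L_e=\ell^2$. Suppose
we have a family of multiplicity at least $N$ on the $(m-1)$-skeleton, where
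$1\le m\le\dim Y$. For each $m$-simplex $\sigma$, equation \eqref{eq:face}
defines a Lipschitz map $\Pi_{\partial\sigma}$ of $\partial\Delta_\sigma$ into
some $\Gr_r(L_{\abs\sigma})$ with $r\ge N$. The rank is constant because $E$ and
$F$ have the same dimension function. This map has a Lipschitz extension to
$\Delta_\sigma$ exactly when it is null-homotopic. Since $G$ acts freely, we
need only extend over one simplex in each orbit.

By Bott periodicity, for $i\le2r$ the group $\pi_i(BU(r))$ vanishes when $i$ is
zero or odd. When $0<i=2j\le2r$, it is mapped isomorphically onto $\ZZ$ by
integrating the Chern character form
\[
\ch_j(\Pi)=\frac1{j!}\Bigl(\frac{\sqrt{-1}}{2\pi}\Bigr)^j
\Tr\bigl(\Pi\,(\mathrm d\Pi)^{2j}\bigr).
\]
So we can extend at once unless $m=2j+1$ with $j\ge1$. In that case the
obstruction is the integer cochain
$o(\sigma)=\int_{\partial\Delta_\sigma}\ch_j(\Pi_{\partial\sigma})$.

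Define a real cochain on the short $2j$-chains by
$a(\tau)=\int_{\Delta_\tau}\ch_j(\Pi_\tau)$. We have
\[
\ch_j(1_{E_p}\otimes\Pi\otimes1_{F_q})=d(p)d(q)\ch_j(\Pi),
\]
so comparing \eqref{eq:face} with \eqref{eq:bar} gives $o=a\circ\partial$. Thus
$o$ is a cocycle which vanishes on cycles. By the universal coefficient theorem
and Lemma~\ref{lem:short}(3), its class lies in the group
$\Ext(H_{2j}(P,d),\ZZ)$ of order $h_j$. Hence $h_jo=b\circ\partial$ for an
integer cochain $b$.

Replace the family on the $2j$-skeleton by the direct sum of $h_j$ copies of
itself, identifying $\ell^2\otimes\CC^{h_j}$ with $\ell^2$ by a bijection of
bases. This multiplies $a$ by $h_j$. Next, alter each $\Pi_\tau$ in the interior
of $\Delta_\tau$ by attaching a Lipschitz $2j$-sphere of Chern number
$-b(\tau)$. The face conditions still hold, and the obstruction is now
$(h_ja-b)\circ\partial=0$. So the family extends over the $m$-skeleton.

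When $2j+1>\dim Y$ we have $h_j=1$, so the final multiplicity is $h(P,d)N$.
\end{proof}

\section{Ideal-related $K$-theory}\label{sec:K}

We write $\Eth(X;\cdot,\cdot)$ for the ideal-related $E$-theory of Dadarlat and
Meyer \cite{dm}.

\begin{theorem}\label{thm:K}
Suppose $G$ is torsion-free and satisfies the Baum--Connes conjecture with
coefficients. Let $E$ and $F$ be product systems over $P$ with the same
dimension function $d$, and let $h=h(P,d)$.

\textup{(1)} For invariant open sets $U\subset V\subset X$ there are
homomorphisms
\[
K_*\bigl(I_V(E)/I_U(E)\bigr)\to K_*\bigl(I_V(F)/I_U(F)\bigr)
\]
which commute with the six-term sequences and become isomorphisms on tensoring
with $\ZZ[1/h]$. They send $[Q]$ to $h[Q]$ for each projection
$Q\in C_0(V)\cap B_P$.

\textup{(2)} If $h=1$ and $G$ has the Haagerup property, they are induced by an
invertible element of $\Eth(X;\Tt(E),\Tt(F))$.
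\end{theorem}

We shall use three known results about separable algebras.
\begin{itemize}
\item[(K1)] For $G$ as in the theorem, an element of $KK^G(A,B)$ which induces
an isomorphism $K_*(A)\to K_*(B)$ also induces an isomorphism
$K_*(A\rtimes_rG)\to K_*(B\rtimes_rG)$ \cite{ceo,elpw}.
\item[(K2)] A group with the Haagerup property satisfies the Baum--Connes
conjecture with coefficients \cite{hk}. If it is also torsion-free, then
$A\rtimes_rG$ satisfies the UCT whenever $A$ does \cite[\S\S8--9]{mn1}.
\item[(K3)] An element of $\Eth(X;A,B)$ is invertible if its restriction to the
ideals over each open set is invertible in ordinary $E$-theory \cite{dm}.
\end{itemize}
Part (2) of the next lemma is an argument of Cuntz, Echterhoff and Li
\cite{cel}.

\begin{lemma}\label{lem:descent}
Suppose $G$ is as in Theorem~\ref{thm:K}, $A$ and $B$ are $P$-algebras,
$U\subset X$ is open and invariant, and $n\ge1$.

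\textup{(1)} Suppose an integer combination of equivariant homomorphisms
$A\to B$ induces an isomorphism on $K_*(\cdot)\otimes\ZZ[1/n]$. Then so does the
corresponding combination of homomorphisms $\Cc_U(A)\to\Cc_U(B)$.

\textup{(2)} The map $j_e:A\to\Cc(A)$ induces an isomorphism on $K$-theory. In
particular, $K_0(\Tt(E))=\ZZ[1]\cong\ZZ$ and $K_1(\Tt(E))=0$.

\textup{(3)} If $G$ has the Haagerup property and $A$ is of type I, then
$\Cc_U(A)$ satisfies the UCT.
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:blocks} and continuity of $K$-theory, the assertion holds
for $\Dd_U(A)\to\Dd_U(B)$. Tensor with the UHF algebra $M_{n^\infty}$ and apply
(K1).

(2) The formula $\delta_x\otimes a\mapsto
j_x(a)\otimes(\rankone{\delta_x}{\delta_x})$ defines an equivariant homomorphism
$c_0(G,A)\to\Dd(A)\otimes\Kk(\ell^2G)$. On $K$-theory it is a direct limit of
triangular maps $K_*(A)^\Lambda\to K_*(A)^\Lambda$ with identity diagonal. By
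(K1) it induces an isomorphism between the $K$-groups of the crossed products
$A\otimes\Kk$ and $\Cc(A)\otimes\Kk$, and on the corner $A$ it is $j_e$.

(3) The algebra $\Dd_U(A)$ is a direct limit of type I algebras, so (K2)
applies.
\end{proof}

In view of the lemma, we want to connect $A_E$ and $A_F$ by equivariant
homomorphisms. We shall do this through an algebra of functions on a thickening
of $Y$. The idea of letting the fibres shrink along thickened simplices comes
from Kasparov and Skandalis \cite{ks}.

Embed the compact polyhedron $G\backslash Y$ as a full subcomplex of a
triangulation of $\RR^n$, with $n$ even. Let $M$ be the union of the open stars
of its vertices. Normalising the barycentric coordinates at those vertices gives
a retraction $M\to G\backslash Y$, and the linear homotopy to this retraction
preserves its fibres. Pulling back the covering $Y\to G\backslash Y$ gives a
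$G$-covering $\pi:\tM\to M$ and an equivariant map $r:\tM\to Y$. For every open
$O\subset Y$, the set $r^{-1}(O)$ is homotopy equivalent to $O$.

Write $r(t)_x$ for the barycentric coordinates of $r(t)$, let
$\epsilon=1/(\dim Y+2)$, and put
\[
\sigma(t)=\{x\in G:r(t)_x\ge\epsilon\},\qquad
O(\Lambda)=\{t\in\tM:\sigma(t)\subset\Lambda\}.
\]
Each $\sigma(t)$ is a nonempty short chain, and $\sigma(t')\subset\sigma(t)$ for
$t'$ near $t$. So $O(\Lambda)$ is open. Shrinking the coordinates outside
$\Lambda$ shows that it is homotopy equivalent to $Y_\Lambda$. Let
$\rho(t)\in\Delta_{\sigma(t)}$ be the point with coordinates proportional to
$\max(r(t)_x-\epsilon,0)$. Then $\rho:\tM\to Y$ is continuous and equivariant.

For any $P$-algebra $(A,\alpha)$, we make $C_0(\tM,A)$ a $P$-algebra by letting
$p$ send $f$ to the function $t\mapsto\alpha_p(f(pt))$. Let $\Rr$ consist of the
$f\in C_0(\tM,A_E)$ which vanish outside $O(P^{-1})$ and satisfy
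\[
f(t)\in\alpha_{x^{-1}}(A_E)\quad\text{when $t\in O(P^{-1})$ and
$x=\min\sigma(t)$.}
\]
Since $\alpha_p\circ\alpha_{(px)^{-1}}=\alpha_{x^{-1}}$ when $px\le e$, this is
an invariant subalgebra, and it is of type I. Fix an open set
$W\subset O(\{e\})$ which $\pi$ maps homeomorphically onto a ball.

\begin{lemma}\label{lem:R}
The inclusion $C_0(W,A_E)\subset\Rr$ induces an isomorphism on $K$-theory.
\end{lemma}

\begin{proof}
Suppose $O'\subset O$ are contractible open subsets of $\tM$. By Poincar\'e
duality, $H_c^*(O')\to H_c^*(O)$ is an isomorphism, so
$H_c^*(O\setminus O')=0$. The Atiyah--Hirzebruch spectral sequence then gives
\begin{equation}\label{eq:vanish}
K_*\bigl(C_0(O\setminus O')\bigr)=0.
\end{equation}

Intervals are finite, so we can list $P^{-1}$ as $x_0=e,x_1,x_2,\dots$ in such a
way that $x_j>x_i$ implies $j<i$. Let $\Rr_i$ be the ideal of functions in $\Rr$
which vanish outside $O(\{x_0,\dots,x_i\})$. The union of the $\Rr_i$ is dense.
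We have $\Rr_0=C_0(O(\{e\}),A_E)$, and by \eqref{eq:vanish} the inclusion of
$C_0(W,A_E)$ in $\Rr_0$ induces an isomorphism.

Let $i\ge1$ and $x=x_i$. The points added at the $i$th stage are those for which
$\sigma(t)\subset P^{-1}$ has least element $x$. They form the set
$Z=O([x,e])\setminus O((x,e])$. The ideal $\Rr_i$ contains
$C_0\bigl(O([x,e]),\alpha_{x^{-1}}(A_E)\bigr)$, so restriction gives
\[
\Rr_i/\Rr_{i-1}\cong C_0\bigl(Z,\alpha_{x^{-1}}(A_E)\bigr)\cong C_0(Z)\otimes\Kk.
\]
This has zero $K$-theory by Lemma~\ref{lem:short}(2) and \eqref{eq:vanish}.
\end{proof}

We regard $\Kk(L)=\Kk(S(E)\otimes\ell^2)\otimes A_F$ as a $P$-algebra, with $P$
acting only on the second factor.

\begin{lemma}\label{lem:Theta}
A coherent family of multiplicity $N$ gives an equivariant homomorphism
$\Theta:\Rr\to C_0(\tM,\Kk(L))$. On $C_0(W,A_E)$ it is given by tensoring with a
fixed projection of rank $N$.
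\end{lemma}

\begin{proof}
Put $\Theta f(t)=0$ outside $O(P^{-1})$. If $\sigma=\sigma(t)$ is a chain
$(x_0<\dots<x_m)$ in $P^{-1}$, write $f(t)=\alpha_{x_0^{-1}}(T)$ and put
\begin{equation}\label{eq:Theta}
\Theta f(t)=T\otimes\Pi_\sigma(\rho(t))\otimes1_{F_{x_m^{-1}}},
\end{equation}
acting on the subspace $S(E)\otimes L_{\abs\sigma}\otimes F_{x_m^{-1}}$ of $L$.
Thus $\Theta f(t)=\Theta_t(f(t))$ for an isometric homomorphism $\Theta_t$.

It follows that $\Theta f$ vanishes at infinity and is continuous at points
outside $O(P^{-1})$. Let $t\in O(P^{-1})$, and let $t'$ be so close to $t$ that
$\sigma(t')$ is a face of $\sigma$. Then $f(t)$ is in the domain of
$\Theta_{t'}$, and \eqref{eq:face} says precisely that
\[
\Theta_{t'}(f(t))=T\otimes\Pi_\sigma(\rho(t'))\otimes1_{F_{x_m^{-1}}}.
\]
This tends to $\Theta f(t)$ as $t'\to t$, and it is within $\norm{f(t')-f(t)}$
of $\Theta f(t')$. So $\Theta f$ is continuous.

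For equivariance, suppose $p\sigma\subset P^{-1}$ and
$f(pt)=\alpha_{(px_0)^{-1}}(T)$. Then $\alpha_p(f(pt))=\alpha_{x_0^{-1}}(T)$ and
$\Pi_{p\sigma}(\rho(pt))=\Pi_\sigma(\rho(t))$. So applying $p$ and $\Theta$ to
$f$ in either order gives the right side of \eqref{eq:Theta} at $t$. If
$p\sigma(t)\not\subset P^{-1}$, both orders give $0$. Finally, on $W$ we have
$\sigma(t)=\{e\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
We first map $C_0(\tM)$ to an algebra on which $G$ acts by inner automorphisms.
Let $C=C_0(\RR^n)\otimes\Kk(\ell^2(G\times\NN))$, with $G$ acting by conjugation
$\kappa$ by left translations. Choose a locally finite partition of unity
$(\varphi_i^2)$ on $M$ subordinate to open sets on which $\pi$ has sections
$s_i$. Writing $t=g_i(t)s_i(\pi t)$, put
\[
\xi(t)=\sum_i\varphi_i(\pi t)\,\delta_{(g_i(t),i)}.
\]
Then $\xi$ is continuous and equivariant, and it maps each fibre of $\pi$ to an
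orthonormal set. So
\[
Df(m)=\sum_{\pi t=m}f(t)\,\rankone{\xi(t)}{\xi(t)}
\]
defines an equivariant homomorphism $D:C_0(\tM)\to C$. Since $\xi|_W$ is
homotopic to a constant, $D$ restricted to $C_0(W)$ induces an isomorphism on
$K$-theory.

Let $p\in P$ act on $C$ by $\kappa_{p^{-1}}$. For any $P$-algebra $A$, applying
$\kappa_z$ in the coordinate $z$ sends $j_x(c\otimes a)$ to
$\kappa_x(c)\otimes j_x(a)$. This identifies $\Dd(C\otimes A)$ with
$C\otimes\Dd(A)$, carrying the diagonal action. As $\kappa$ is implemented by a
unitary representation, we get compatible isomorphisms
\begin{equation}\label{eq:untwist}
\Cc_U(C\otimes A)\cong C\otimes\Cc_U(A).
\end{equation}

By Proposition~\ref{prop:coherent} there are coherent families of multiplicities
$hN$ and $h(N+1)$ for some $N$. Let $\Theta$ and $\Theta'$ be the associated
homomorphisms. Composing the inclusion of $\Rr$, $\Theta$ and $\Theta'$ with
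$D\otimes\id$ gives equivariant homomorphisms
\[
\iota:\Rr\to C\otimes A_E,\qquad\psi,\psi':\Rr\to C\otimes\Kk(L).
\]
By Lemmas~\ref{lem:R} and~\ref{lem:Theta}, all three algebras have $K_0=\ZZ$ and
$K_1=0$. With generators given by the Bott class of $W$, we have $\iota_*=1$ and
$\psi'_*-\psi_*=h$.

By Lemma~\ref{lem:descent}(1), $\iota$ induces isomorphisms on all the groups
$K_*(\Cc_V(\cdot))$, and $\psi'-\psi$ does so after $h$ is inverted. The five
lemma extends this to the quotients $\Cc_V/\Cc_U$. Proposition~\ref{prop:corner},
\eqref{eq:untwist} and Bott periodicity identify the $K$-groups of the targets
with those of $I_V(E)/I_U(E)$ and $I_V(F)/I_U(F)$. The maps required in (1) are
then $(\psi'_*-\psi_*)\circ\iota_*^{-1}$. They send $[Q]$ to $h[Q]$ because the
homomorphism $a\mapsto Qj_e(a)$ of $A$ into $\Cc_V(A)$ is natural in $A$ and
compatible with \eqref{eq:untwist}.

In the situation of (2), all the ideals $\Cc_V(\cdot)$ involved satisfy the UCT
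by Lemma~\ref{lem:descent}(3). So the classes induced by $\iota$ and by
$\psi'-\psi$ are invertible on each of them, and by (K3) they are invertible
over $X$. So are the corner embeddings and the Bott maps, and we compose.
\end{proof}

The number $h$ cannot be removed from the theorem, even when $G$ is virtually
abelian.

\begin{example}\label{ex:klein}
Let $P=\langle a,b\mid a^2=b^2\rangle^+\times\NN$, and call the last generator
$c$. This is a Garside monoid \cite{dp}. Its group $G$ is the product of the
Klein bottle group and $\ZZ$, which is torsion-free and amenable. Define
$\ell:G\to\ZZ$ by $\ell(a)=\ell(b)=1$ and $\ell(c)=2$, and let
$E_p=(\CC^3)^{\otimes\ell(p)}$. Let $f,g:G\to\ZZ/2$ count the letters $b$ and $c$
respectively, and let $F$ be $E$ twisted by the multiplier
$\mu(p,q)=(-1)^{f(p)g(q)}$. We compare the quotients of $\Tt(E)$ and $\Tt(F)$ by
the ideals generated by all the projections $1-1_p$.

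Let $S_u\in\Oo_3$ be the element determined by a tensor $u$, and let $U$ be the
regular $\mu$-representation of $G$. Then $u\in F_p\mapsto S_u\otimes U_p$
represents the second quotient. It does so faithfully, because the fixed-point
algebra is the simple algebra $M_{3^\infty}$ and $G$ is amenable \cite{exel}.
The image is generated by $M_{3^\infty}\otimes C^*(\ker\ell,\mu)$ and the
isometry $S_1\otimes U_a$.

The group $\ker\ell\cong\ZZ^2$ has generators $x=ab^{-1}$ and $z=ca^{-2}$, and
conjugation by $a$ inverts $x$ and fixes $z$. Let $\beta$ be the involution which
$\Ad U_a$ induces on $K_*(C^*(\ker\ell,\mu))[1/3]$. By Paschke's exact sequence
\cite{paschke}, $K_0$ of the quotient is the cokernel of $1-\beta/3$ in degree
zero. The same holds for $E$, with $\mu=1$.

For $E$ the algebra $C^*(\ker\ell)$ is $C(\TT^2)$ and $\beta$ is
$\operatorname{diag}(1,-1)$, so the cokernel is $\ZZ/2\oplus\ZZ/4$. For $F$ we
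have $U_xU_z=-U_zU_x$. The trace and the Chern number identify $K_0$ of this
rotation algebra with the lattice spanned by $(\frac12,1)$ and $(\frac12,-1)$
\cite{elliott}. The map $\beta$ preserves the trace and reverses the Chern
number, so it exchanges these vectors, and the cokernel is $\ZZ/8$.
\end{example}

\section{Isomorphisms}\label{sec:iso}

The algebra $\Tt(E)$ contains $\Kk$, so Kirchberg's classification does not
apply to it directly. We apply it to $\Tt(E)/\Kk$ and then lift the resulting
isomorphism.

\begin{theorem}\label{thm:iso}
Suppose $G$ is torsion-free and has the Haagerup property, and $E$ and $F$ are
product systems over $P$ with the same dimension function $d$, where $h(P,d)=1$.
Suppose $\Tt(E)$ and $\Tt(F)$ are nuclear, all their ideals are induced, and
their quotients by $\Kk$ are $\Oo_\infty$-stable. Then there is an isomorphism
$\Tt(E)\to\Tt(F)$ which carries each $I_U(E)$ onto $I_U(F)$.
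\end{theorem}

An algebra over a space $X$ is \emph{tight} if the open sets correspond
bijectively to its ideals. Kirchberg's theorem, as proved in
\cite[Theorem~G]{gabe2}, concerns unital, separable, nuclear,
$\Oo_\infty$-stable tight algebras over $X$. It says that every
$KK(X)$-equivalence between such algebras which preserves the class of the
identity comes from an isomorphism over $X$.

\begin{prop}\label{prop:lift}
Suppose $A$ and $B$ are unital, separable, nuclear, tight algebras over a space
$X$, which satisfy the UCT and have $K_0=\ZZ[1]\cong\ZZ$. Suppose each contains
$\Kk$ as an essential ideal with $\Oo_\infty$-stable quotient. If some invertible
element of $KK(X;A,B)$ preserves $[1]$ and acts as the identity on $K_0(\Kk)$,
then $A$ and $B$ are isomorphic over $X$.
\end{prop}

\begin{proof}
The given element induces an equivalence of the quotients, and by Kirchberg's
theorem this comes from an isomorphism $\vartheta:A/\Kk\to B/\Kk$. Let $\tau_A$
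and $\tau_B$ be the Busby maps. Boundary classes are natural, so $\tau_A$ and
$\tau_B\circ\vartheta$ have the same class in $KK^1(A/\Kk,\CC)$. By Voiculescu's
theorem, $\tau_B\circ\vartheta=\Ad w\circ\tau_A$ for a unitary $w$ in the Calkin
algebra \cite[\S15]{black}. It suffices to arrange that $w$ has index zero,
since a unitary lift then conjugates $A$ onto $B$.

A minimal projection has the same class $\chi[1]$ in $K_0(A)$ and in $K_0(B)$.
Suppose $\chi\ne0$. After interchanging $A$ and $B$ if necessary, we can lift $w$
to an isometry $V$ with cokernel of finite dimension $m$. The homomorphism
$\Ad V:A\to B$ sends $[1]$ to $(1-m\chi)[1]$ and preserves the class of a minimal
projection. Thus $\chi(1-m\chi)=\chi$, and $m=0$.

If $\chi=0$, then $K_0(A/\Kk)=\ZZ[1]\cong\ZZ$, and by the UCT some class in
$K^0(A/\Kk)$ pairs with $[1]$ to give $1$. By Paschke duality and Voiculescu's
theorem \cite[Chapters~3 and~5]{hr}, there is a unitary of index one in the
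Calkin algebra which commutes with the range of $\tau_A$. We multiply $w$ by a
suitable power of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Both algebras are tight over $X$. For separable nuclear tight algebras,
$\Eth(X)$ agrees with $KK(X)$ \cite{gabe1}. So Theorem~\ref{thm:K} gives a
$KK(X)$-equivalence, and taking $Q=1$ and $Q=\omega$ there shows that it
preserves the two required classes. Lemma~\ref{lem:descent} supplies the other
hypotheses of Proposition~\ref{prop:lift}.
\end{proof}

\section{Right-angled Artin Semigroups}\label{sec:raam}

From now on $P$ is a right-angled Artin semigroup with standard generating set
$\Sigma$, and $G$ is the corresponding Artin group. This group is torsion-free,
and it has the Haagerup property because it acts properly on a CAT(0) cube
complex. Crisp and Laca \cite{cl1} proved that $(G,P)$ is quasi-lattice ordered,
and that the abelianisation $\theta:P\to\NN^\Sigma$ satisfies
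\begin{equation}\label{eq:theta}
\theta(p\vee q)=\theta(p)\vee\theta(q),\qquad
\theta(p)=\theta(q)\Longrightarrow p=q
\end{equation}
whenever $p\vee q<\infty$. By \cite[Theorem~6.1]{fr}, every $E$ is therefore
amenable, and $\Tt(E)=\bpp$.

Join two generators when they do not commute, and let $\Sigma_1,\dots,\Sigma_k$
be the components of the resulting graph. They generate the \emph{irreducible
factors} in a decomposition $P=P_1\times\dots\times P_k$. The centre $P_c$ of $P$
is the product of those factors which are copies of $\NN$. For
$J\subset\{1,\dots,k\}$, put
\[
P_J=\prod_{i\in J}P_i,\qquad Q_i=\prod_{s\in\Sigma_i}(1-1_s),\qquad
R_J=\prod_{i\notin J}Q_i.
\]
Then $R_J$ is the projection onto $S(E|_{P_J})$, and
$R_J\Tt(E)R_J\cong\Tt(E|_{P_J})$. Let $I_\partial$ be the ideal generated by
$Q_1,\dots,Q_k$, and put $\Oo(E)=\Tt(E)/I_\partial$. For $P=\NN^k$ this is
Fowler's generalised Cuntz algebra \cite{fowler}.

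\begin{definition}
The product system $E$ is \emph{aperiodic} if $\Oo(E|_{P_J})$ is simple whenever
$P_J\subset P_c$. Its \emph{Euler characteristics} are the integers
\[
\chi_i(E)=\sum_{C}(-1)^{\abs C}\prod_{s\in C}d(s),
\]
where $C$ runs through the sets of pairwise commuting elements of $\Sigma_i$,
including the empty set.
\end{definition}

If $P$ has trivial centre, every product system is aperiodic. If $E$ is
aperiodic, then $d(s)\ge2$ for each central generator $s$, since otherwise we
would get the algebra $C(\TT)$.

\begin{theorem}\label{thm:main}
Suppose $E$ is a product system over a right-angled Artin semigroup $P$ with
irreducible factors $P_1,\dots,P_k$.

\textup{(1)} $\Tt(E)$ has finitely many ideals if and only if $E$ is aperiodic.

\textup{(2)} If $E$ is aperiodic, then
$\Tt(E)\cong\Tt(E|_{P_1})\otimes\dots\otimes\Tt(E|_{P_k})$.

\textup{(3)} Suppose $E$ is aperiodic, and $E'$ is an aperiodic system over a
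right-angled Artin semigroup with $k'$ irreducible factors. Then
$\Tt(E)\cong\Tt(E')$ if and only if $k=k'$, the numbers $\abs{\chi_i(E)}$ and
$\abs{\chi_i(E')}$ agree up to order, and
$\prod_i\chi_i(E)=\prod_i\chi_i(E')$.
\end{theorem}

For trivial product systems, (3) is due to Eilers, Li and Ruiz \cite{elr}. Since
$h(P,d)=1$ by Examples~\ref{ex:h}, our main task is to verify the other
hypotheses of Theorem~\ref{thm:iso}.

For $a\in\NN^\Sigma$, put $H_a=\bigoplus_{\theta(p)=a}E_p$. By \eqref{eq:wick}
and \eqref{eq:theta}, the linear extension of $l$ satisfies
$l(\eta)^*l(\xi)=\ip\xi\eta1$ for $\xi,\eta\in H_a$, and
\begin{equation}\label{eq:wickH}
l(H_a)^*l(H_b)\subset\Span l(H_{a\vee b-a})\,l(H_{a\vee b-b})^*.
\end{equation}
The grading of $S(E)$ by the spaces $H_a$ gives a \emph{gauge action} of
$\TT^\Sigma$ on $\Tt(E)$.

\begin{lemma}\label{lem:gauge}
\textup{(1)} $\Tt(E)$ is nuclear, and its gauge-invariant ideals are induced.

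\textup{(2)} If $\Tt(E)$ has finitely many ideals, they are all induced.

\textup{(3)} If $I$ is induced, $\Phi$ descends to a faithful expectation on
$\Tt(E)/I$.
\end{lemma}

\begin{proof}
(1) By \eqref{eq:wickH}, the spaces
$\Uu_r=\Span\bigcup_{a\le r}l(H_a)l(H_a)^*$ are finite-dimensional
$C^*$-algebras. Their union is dense in the fixed-point algebra of the gauge
action. That algebra is therefore AF, and $\Tt(E)$ is nuclear
\cite[Theorem~4.5.2]{bo}.

A gauge-invariant ideal $I$ is generated by its fixed elements, and hence by the
positive elements $b$ of the algebras $I\cap\Uu_r$. Let $Z_1,\dots,Z_m$ be the
minimal projections of the algebra generated by the $1_p$ with $\theta(p)\le r$.
Checking on monomials with \eqref{eq:theta} gives $\Phi(b)=\sum Z_ibZ_i$. Thus
$\Phi(b)\in I$ and $b\le m\Phi(b)$. So $I$ is generated by a subset of the range
of $\Phi$, and Proposition~\ref{prop:corner} applies.

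(2) The divisible group $\TT^\Sigma$ acts trivially on any finite set.

(3) The set $I'=\{a:\Phi(a^*a)\in I\}$ is a closed gauge-invariant left ideal. It
is a right ideal because $\Phi(y^*by)=y^*\Phi(b)y$ for every monomial $y$. So
$I'$ is induced. It has the same intersection with $B_P$ as $I$ has, and hence
$I'=I$.
\end{proof}

We need two standard facts about words \cite{diekert}. First, order the
occurrences of letters in a word for $y\in P$ by declaring an occurrence to be
below each later occurrence of the same letter or of a letter not commuting with
it, and taking the transitive closure. Then the elements of $[e,y]$ correspond
to the lower sets of this order. Second, an element of a factor $P_i\ne\NN$ is
determined by its images in the free semigroups on the noncommuting pairs of
generators; these images are obtained by deleting all other letters. The way we
use these facts is modelled on the analysis of the boundary in \cite{cl2}.

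\begin{lemma}\label{lem:cylinder}
Let $I$ be an ideal of $\Tt(E)$.

\textup{(1)} If $Q\in B_P\setminus I$ is a projection, there are $q\in P$ and $J$
such that $R_J\notin I$ and $Q$ is identically $1$ on $qP_J$.

\textup{(2)} Suppose $c=\Phi(c)$ is a self-adjoint finite sum of monomials and
$c\notin I$. Then there are $J$, a unit vector $x$ in some fibre $E_q$, and
$\lambda\in\RR$ such that
\[
R_J\notin I,\qquad l(x)^*c\,l(x)R_J=\lambda R_J,\qquad\abs\lambda\ge\norm{c+I}.
\]
\end{lemma}

\begin{proof}
(1) Choose a character $\eta$ of $B_P$ which vanishes on $I\cap B_P$ and has
$\eta(Q)=1$. The sets $\eta_i=\{p\in P_i:\eta(1_p)=1\}$ are directed and
hereditary. Let $J$ be the set of $i$ for which $\eta_i$ is infinite. For
$i\notin J$, let $q_i$ be the largest element of $\eta_i$, and put
$q'=\prod_{i\notin J}q_i$. Then $\eta$ takes the value $1$ on the characteristic
function of $q'P_J$. This function is $\sum l(u)R_Jl(u)^*$, summed over a basis
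of $E_{q'}$, so $R_J\notin I$.

Write $Q$ as a polynomial in the $1_t$ for $t$ in a finite set
$T\subset\bigcup P_i$. Let $i\in J$. Some letter $s$ occurs unboundedly often in
the elements of $\eta_i$. So there is $p\in\eta_i$ which dominates $T\cap\eta_i$
and contains $s$ at least as often as any element of $T$ does. Choose a sequence
$s=s_0,s_1,\dots,s_m$ in $\Sigma_i$ which includes every element of $\Sigma_i$
and in which consecutive letters do not commute. Put $q_i=ps_0\dotsm s_m$.

Let $y\in q_iP_i$. Every occurrence of a letter in $y$ outside $p$ lies at or
above the displayed occurrence of $s_0$. If $t\in T$ and $t\le y$, the lower set
of $t$ cannot contain that occurrence, because $t$ has too few letters $s$; so
$t\le p$. Thus for $t\in T\cap P_i$ we have $t\le y$ if and only if $t\in\eta_i$.
With $q=q_1\dotsm q_k$, it follows that $Q(y)=\eta(Q)=1$ for all $y\in qP_J$.

(2) Consider the unital algebra generated by the $1_p$ for which $E_p$ occurs in
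$c$. Its minimal projections commute with $c$, so one of them satisfies
$Q\notin I$ and $\norm{Qc}\ge\norm{c+I}$. The set where $Q=1$ has a least element
$p$. On $E_z=E_p\otimes E_{p^{-1}z}$, for $z$ in this set, $c$ acts as
$c|_{E_p}\otimes1$. Take $q$ and $J$ from (1), and let $x\in E_q$ be a unit
eigenvector of $c$ whose eigenvalue has modulus $\norm{Qc}$.
\end{proof}

If $I\supset\Kk$ then $J\ne\emptyset$, because $R_\emptyset=\omega$. If
$I\supset I_\partial$, then $J=\{1,\dots,k\}$ and $R_J=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Lemma~\ref{lem:cylinder}(1), a projection in $B_P\setminus I_\partial$
dominates some $1_q$, and so is full. Hence $\Oo(E)$ is simple whenever all
ideals of $\Tt(E)$ are induced. If $\Tt(E)$ has finitely many ideals, so do its
corners $\Tt(E|_{P_J})$, and Lemma~\ref{lem:gauge}(2) shows that $E$ is
aperiodic.

Now suppose $E$ is aperiodic. We first show that $\Oo(E)$ is simple. Put
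$M(p,q)=\Span l(E_p)l(E_q)^*$, and call $b\mapsto l(y)^*b\,l(y)$ a
\emph{compression} when $y$ is a unit vector in a fibre of $E$. By
\eqref{eq:wick}, a compression maps $M(p,q)$ into a single space $M(p',q')$, and
$p',q'$ are central if $p,q$ are. If $y\in E_{pw}$, the image of $M(p,q)$ lies in
$\Span l(E_{qw})^*l(E_{pw})$.

If $p$ and $q$ have the same components outside $P_c$, we take $w=e$, and the
image lies in some $M(p',q')$ with $p',q'$ central. Otherwise $p$ and $q$ have
different images in the free semigroup on some noncommuting pair $\{s,t\}$. For
one choice of $w\in\{s,t\}$, neither of the images of $pw$ and $qw$ is a prefix
of the other. Then $pw\vee qw=\infty$, and the compression kills $M(p,q)$. Thus
finitely many compressions carry any given finite sum of monomials into
$A_c:=C^*(l(E|_{P_c}))$.

Let $I\supset I_\partial$ be a proper ideal. The images of $A_c$ modulo $I$ and
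modulo $I_\partial$ are both nonzero quotients of the simple algebra
$\Oo(E|_{P_c})$. So $\norm{b+I}=\norm{b+I_\partial}$ for $b\in A_c$. Let $a$ be a
self-adjoint finite sum of monomials with $\Phi(a)\notin I_\partial$. Apply
Lemma~\ref{lem:cylinder}(2) to $\Phi(a)$ and $I_\partial$, and then compress
further as above. We obtain a compression $b\in A_c$ of $a$ with
$\Phi(b)=\lambda1$, and
\[
\norm{a+I}\ge\norm{b+I}=\norm{b+I_\partial}\ge\abs\lambda
\ge\norm{\Phi(a)+I_\partial}.
\]
By continuity the outer inequality holds for all self-adjoint $a$. So
$\Phi(a)\in I_\partial$ for positive $a\in I$, and $I=I_\partial$ by
Lemma~\ref{lem:gauge}(3). Thus $\Oo(E)$ is simple, and for the same reason so is
every $\Oo(E|_{P_J})$.

Finally, let $I$ be a primitive ideal and $J=\{i:Q_i\in I\}$. The spectrum $X$ is
the product of the spectra associated to the factors $(G_i,P_i)$. The ideal
generated by $Q_i$ corresponds to the set of points whose $i$th coordinate lies
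in $G_i$. The intersection of these ideals over $i\notin J$ is therefore
generated by $R_J$, and since $I$ is prime we have $R_J\notin I$. So $I$ is
determined by its intersection with the corner $\Tt(E|_{P_J})$. This
intersection is a proper ideal containing the $Q_i$ for $i\in J$, and there is
only one such ideal. Hence there are at most $2^k$ primitive ideals.
\end{proof}

\begin{prop}\label{prop:pi}
If $E$ is aperiodic, then $\Tt(E)/\Kk$ is $\Oo_\infty$-stable.
\end{prop}

\begin{proof}
There are finitely many ideals, and all are induced. Separable, nuclear, simple,
purely infinite algebras are $\Oo_\infty$-stable \cite{kp}, and
$\Oo_\infty$-stability passes to extensions \cite{tw}. So it is enough to show
that each simple subquotient $B=I'/I$ with $I\supset\Kk$ is purely infinite. We
work in $\Tt(E)/I$.

Let $a\in B$ be positive and nonzero. By Lemma~\ref{lem:gauge}(3) we may assume
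that $\norm{\Phi(a)}=1$. Approximate $\Phi(a)$ to within $1/4$ by an element $c$
as in Lemma~\ref{lem:cylinder}(2). That lemma gives $J\ne\emptyset$ and $x$ such
that $a_1:=R_Jl(x)^*a\,l(x)R_J$ satisfies $\Phi(a_1)\ge R_J/2$. In particular
$R_J\in B$, and $B_1:=R_JBR_J$ is a simple unital quotient of $\Tt(E|_{P_J})$.
From here on, $l$ and $H_n$ refer to the representation of $E|_{P_J}$ in $B_1$.

The dimensions of the $H_n$ are unbounded, because $P_J$ contains either two
noncommuting generators or a central generator with $d(s)\ge2$. In particular
the identity of $B_1$ is infinite. It now suffices to find $y\in B_1$ for which
$y^*a_1y$ is invertible, since $\overline{aBa}$ then contains an infinite
projection.

Let $n$ run through a sequence along which $\dim H_n\to\infty$. Define unital
completely positive maps by
\[
\Psi_n(b)=\frac1{\dim H_n}\sum_ul(u)^*b\,l(u),
\]
where $u$ runs through an orthonormal basis of $H_n$. Choosing the basis within
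the fibres of $E$ shows that $\Psi_n$ commutes with $\Phi$. By \eqref{eq:wickH},
the finite-dimensional space $\Ww_r=\Span\bigcup_{a',a''\le r}l(H_{a'})l(H_{a''})^*$
satisfies
\[
l(H_n)^*\Ww_r\,l(H_n)\subset\Ww_r\quad\text{for all $n$.}
\]
The union of the $\Ww_r$ is dense, so the sequence $\Psi_n(a_1)$ is totally
bounded. After passing to a subsequence, it converges to some $b_0\ge0$ with
$\Phi(b_0)\ge1/2$. Since $B_1$ is simple, there are $y_1,\dots,y_m$ with
$\sum y_i^*b_0y_i=1$.

Let $\xi_1,\dots,\xi_m$ be a uniformly random orthonormal $m$-tuple in $H_n$. For
any operator $T$ on $H_n$, the variable $\ip{T\xi_j}{\xi_i}$ has mean
$\delta_{ij}\Tr(T)/\dim H_n$ and variance at most $\norm T^2/(\dim H_n-1)$. If
$b\in\Ww_r$ and $f$ is a linear functional on $\Ww_r$, then
$f(l(\eta)^*b\,l(\xi))=\ip{T\xi}\eta$ for some $T$ with
$\norm T\le\norm f\norm b$. As $\Ww_r$ is finite-dimensional, it follows that
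\[
\norm{l(\xi_i)^*b\,l(\xi_j)-\delta_{ij}\Psi_n(b)}\to0\quad\text{in probability.}
\]
By approximation the same is true for $b=a_1$. So for large $n$ we can choose the
$\xi_i$ so that $y=\sum l(\xi_i)y_i$ satisfies $\norm{y^*a_1y-1}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
(2) Let $F$ be the product system with fibres $E_{p_1}\otimes\dots\otimes E_{p_k}$
and componentwise multiplication. It has the same dimension function as $E$, and
$\Tt(F)=\bigotimes_i\Tt(E|_{P_i})$. It is aperiodic because tensor products of
Cuntz algebras are simple. By Examples~\ref{ex:h}, part (1),
Lemma~\ref{lem:gauge} and Proposition~\ref{prop:pi}, Theorem~\ref{thm:iso}
applies to $E$ and $F$.

(3) Each $T_i:=\Tt(E|_{P_i})$ has $\Kk$ as its only nontrivial ideal, and
$K_0(T_i)=\ZZ[1]$ and $K_1(T_i)=0$. Expanding the product which defines $Q_i$ and
using $[1_p]=d(p)[1]$, we see that a minimal projection in $T_i$ has class
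$\chi_i(E)[1]$. Hence $K_0(T_i/\Kk)=\ZZ/\chi_i(E)\ZZ$.

By (2), the algebra $\Tt(E)/\Kk$ has exactly $k$ minimal ideals, and they are
Morita equivalent to the algebras $T_i/\Kk$. A minimal projection of $\Tt(E)$ has
class $\bigl(\prod_i\chi_i(E)\bigr)[1]$. So the stated conditions are necessary.

Suppose they hold. After reordering the factors we can write
$\chi_i(E')=\varepsilon_i\chi_i(E)$ with $\varepsilon_i=\pm1$ and
$\prod\varepsilon_i=1$. There is an isomorphism between the six-term sequences of
$\Kk\subset T_i$ and $\Kk\subset T_i'$ which preserves $[1]$ and is
$\varepsilon_i$ on $K_0(\Kk)$. By Bonkat's universal coefficient theorem for the
two-point space (see \cite{mn2}), such an isomorphism between extensions of
nuclear UCT algebras lifts to an ideal-related $KK$-equivalence. The exterior
product of these $k$ equivalences preserves $[1]$ and acts on $K_0(\Kk)$ as
$\prod\varepsilon_i=1$. So Proposition~\ref{prop:lift} gives
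$\bigotimes T_i\cong\bigotimes T_i'$.
\end{proof}

\begin{cor}\label{cor:Nk}
Suppose $E$ is a product system over $\NN^k$ with $n_i=\dim E_{e_i}\ge2$ for all
$i$. Then
\[
B_{\NN^k}\rtimes_{\tau,E}\NN^k\cong\Tt\Oo_{n_1}\otimes\dots\otimes\Tt\Oo_{n_k}
\]
if and only if $E$ is aperiodic. In that case
$\Oo(E)\cong\Oo_{n_1}\otimes\dots\otimes\Oo_{n_k}$.
\end{cor}

\begin{proof}
The tensor product has finitely many ideals, so the first statement follows from
Theorem~\ref{thm:main}. For the second, divide by the unique maximal ideal.
\end{proof}

\begin{examples}
(1) If the $n_i$ are multiplicatively independent, every $E$ is aperiodic by
\cite[Theorem~3.1]{fowler}. So the algebra of the lexicographic system with
$d(m,n)=2^m3^n$, which is presented by generators and relations in
\cite[Examples~5.6]{fr}, is $\Tt\Oo_2\otimes\Tt\Oo_3$.

(2) A finite $k$-graph $\Lambda$ with one vertex gives a product system
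$E_p=\ell^2(\Lambda^p)$. Here $\Tt(E)$ is the Toeplitz algebra of $\Lambda$ and
$\Oo(E)=C^*(\Lambda)$. The latter is simple unless two distinct shifts agree on
all infinite paths \cite{rs}. If this happens for the subgraph on some of the
colours, it also happens for $\Lambda$. So whenever $C^*(\Lambda)$ is simple, $E$
is aperiodic, and the Toeplitz algebra of $\Lambda$ is $\bigotimes\Tt\Oo_{n_i}$.
The statement about the quotients gives the one-vertex case of the conjecture in
\cite{bos}.

(3) Let $m,n\ge2$ and $\abs q=1$. The $q$-twisted tensor product of $\Tt\Oo_m$
and $\Tt\Oo_n$ in \cite{kopwy} is $\Tt(E)$ for a product system over $\NN^2$, and
it is shown there that $\Oo(E)$ is simple. So this algebra does not depend on
$q$.

(4) A nontrivial finite free product of semigroups $\NN^{k_j}$ is irreducible and
has trivial centre. For every product system over it, the single integer
$\chi=\chi_1(E)$ is a complete invariant of $\Tt(E)$. If $\chi<0$, then
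$\Tt(E)\cong\Tt\Oo_{1-\chi}$. For instance, every product system over $\NN^2*\NN$
whose generating fibres have dimensions $2$, $3$ and $4$, in that order, has
$\chi=1-9+6=-2$, and so gives $\Tt\Oo_3$.
\end{examples}

\end{document}
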